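\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\def\bs{\boldsymbol}
\def\M{\mathcal M}
\def\Hn{\mathcal H}
\def\E{\mathbb E}
\def\eps{\varepsilon}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{On Fair Rate Allocation in Multiple Access Channels with Arbitrary Fading -- A Layered Coding Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study fair rate allocation in an $M$-user Gaussian multiple access channel when nothing is assumed about the fading. The channel gains are revealed one slot at a time, and the benchmark is a scheduler that knows all of them in advance. Every policy that picks a point of the instantaneous capacity region in each slot loses a factor of order $M$ in the worst case, for both max-min and proportional fairness. We show that the information theoretic limit is $(1+o(1))\ln M$. First, we construct a single code that, on every fading sequence and at every time, gives every user at least a fraction $1/(\ln M+O(\ln\ln M))$ of its max-min fair rate in hindsight. The same guarantee follows for all symmetric concave utilities at once. Second, we prove that no code achieves a factor below $\ln M-O(1)$ for any one $\alpha$-fair utility with $\alpha\ge1$, even with output feedback. Finally, if the code must also attain a fixed fraction $\beta<1$ of capacity on non-fading channels, the optimal factor for max-min fairness is $(1+o(1))\ln M/(1-\beta)$.
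\end{abstract}

\section{Introduction}

Resource allocation in a fading multiple access channel is usually posed as the choice, in each time slot, of a rate vector from the current capacity region. Tse and Hanly \cite{TH} solved this problem for linear utilities and known channel statistics. ParandehGheibi, Eryilmaz, Ozdaglar and M\'edard \cite{PEOM} considered concave utilities, which express fairness, and asked what can be achieved when the powers are fixed, the statistics are unknown and the session is short. They analyzed a greedy policy, with bounds that are useful when the channel varies little or the utility is nearly linear.

In this paper, we determine what can be guaranteed with no assumption at all on the fading. We compare the rates delivered up to any time with the best rates in hindsight, and call the worst-case loss factor the \emph{competitive ratio}. Among slot-by-slot policies the answer is known. Banerjee, Deo-Campo Vuong and Kleinberg \cite{BDK} recently proved that water-filling is minimax optimal for arbitrary sequences of polymatroids. Its ratio is $M$ for max-min fairness and $(M!)^{1/M}\approx M/e$ for proportional fairness. We show that on the multiple access channel the optimal ratio is exponentially smaller, namely $(1+o(1))\ln M$.

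The reason is that a slot need not be divided among the users at the time it is used. As an illustration, let two users share a slot of capacity $c$ at high signal-to-noise ratio (SNR). Any division leaves one of them with at most $c/2$. If that user then fades while the other stays connected for a long time, it should have received all of $c$. Suppose instead that each user transmits alone for a third of the slot, and that they collide deliberately in the last third. If the session ends, each has $c/3$ in place of $c/2$. If either user fades, the other later repeats its collided packet and the receiver cancels it, so the faded user has $2c/3$ in place of $c$. The loss falls from $2$ to $3/2$.

Our first contribution is a code that exploits this effect for any number of users and any fading sequence (Theorem \ref{thm:main}). It gives each user its max-min fair rate in hindsight, divided by at most
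\[
\ln M+4\ln\ln M+O(1).
\]
The code does not depend on the horizon, the utility function or any bound on the channel gains. Each message is cut into layers of geometrically increasing size, and each part of the channel serves a window of layers selected from the past gains. An undecodable layer of a strong user could jam a weak user. To prevent this, we split every slot into nearly independent subchannels of limited dynamic range, while preserving all conditional capacities up to a factor close to one.

Second, we prove a matching converse (Theorem \ref{thm:conv}). For each $\alpha$-fair utility with $\alpha>1$, every code has ratio at least $1+\frac12+\dots+\frac1M$. For proportional fairness, the ratio is at least $\ln M-O(1)$. Both bounds allow common randomness and output feedback.

Third, we quantify the conflict between this guarantee and long-run optimality (Theorem \ref{thm:trade}). A code that attains the symmetric capacity of non-fading channels has max-min ratio at least $M$. Giving up a fixed fraction $1-\beta$ of that capacity lowers the optimal ratio to $(1+o(1))\ln M/(1-\beta)$.

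For stationary fading, gradient and queue-length based policies approach the optimal utility without channel statistics \cite{Sto,ES}, and the optimal convergence rate is known for independent states and smooth utilities \cite{Nee}. These results apply once the session is long enough to average over the fading. Adversarial channel sequences have been studied for queue stability \cite{AZ} and for total throughput under power budgets \cite{BLMNO}. A linear lower bound for online proportional fairness appears in \cite{BGGJ}. Langberg and Sabag \cite{LS} study competitive ratios of point-to-point rateless codes.

Our construction draws on several earlier ideas. Storing collisions and resolving them later is the principle of ZigZag decoding \cite{GK} and of algebraic collision recovery \cite{PSM}. Layering against an unknown channel is the broadcast approach \cite{Sha}. Minero, Franceschetti and Tse \cite{MFT} apply it to random access with an unknown active set, and our converse uses a chain rule argument of the same kind as theirs. The choice of layers adapts a method from online packing of set covers and polymatroid bases \cite{EGK,CCZ}, where the relevant scale is estimated within a polynomial factor and all scales in that window are served. The weights below the window follow the strength sampling of Bencz\'ur and Karger \cite{BK}. The separation of signal levels is in the spirit of the deterministic model \cite{ADT,BPT}. That model gives additive approximations, whereas we need a multiplicative one at every SNR.

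Section II describes the model and the fair rate vector. Section III treats slot-by-slot policies. Section IV presents the layered code, and Section V proves the converse and the tradeoff. Section VI discusses extensions, and Section VII concludes.

As for notation, $\M=\{1,\dots,M\}$ with $M\ge2$, and $\Hn_K=\sum_{k=1}^K1/k$. For a vector $\bs x$ we write $x(S)=\sum_{i\in S}x_i$. For a set function we write $f(J|L)=f(J\cup L)-f(L)$. Information is measured in nats, and $C(y)=\frac12\ln(1+y)$.

\section{System Model}

Time is divided into slots of $n$ real channel uses. After normalization, the output in slot $t$ is
\begin{equation}\label{eq:model}
Y(t)=\sum_{i=1}^M X_i(t)+Z(t),\qquad \E\|X_i(t)\|^2\le n\gamma_i(t),
\end{equation}
where the noise has independent standard Gaussian entries. The SNR $\gamma_i(t)\ge0$ is the channel gain of user $i$ times its fixed power, divided by the noise variance. The \emph{fading sequence} $\bs\gamma(1),\bs\gamma(2),\dots$ is arbitrary. All parties learn $\bs\gamma(t)$ at the start of slot $t$.

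A \emph{rank function} is a nondecreasing submodular function $f$ on the subsets of $\M$ with $f(\emptyset)=0$. Its polymatroid is
\[
P(f)=\{\bs R\in\mathbb R_+^M: R(S)\le f(S)\text{ for all }S\subseteq\M\}.
\]
The capacity region of slot $t$ is $P(f_t)$, where $f_t(S)=C(\sum_{i\in S}\gamma_i(t))$. If the first $T$ slots are known in advance, their capacity region is
\[
P(F_T)=P(f_1)+\dots+P(f_T),\qquad F_T=f_1+\dots+f_T
\]
(see \cite{TH}). We work with cumulative rates. Average rates are obtained by dividing by $T$.

\begin{definition}[Code]
User $i$ holds an infinite string $W_i$ of independent fair bits. A \emph{code} specifies, for every $n$, each input $X_i(t)$ as a function of $W_i$, of $\bs\gamma(1),\dots,\bs\gamma(t)$ and of common randomness $U$, subject to (\ref{eq:model}). It \emph{achieves} $\bs R$ on a fading sequence of length $T$ if the following holds. There are finite sets $B_i$ of bit positions, depending only on $n$ and the sequence, with $\liminf_n|B_i|\ln2/n\ge R_i$. The receiver recovers these bits from $Y(1),\dots,Y(T)$ and $U$, with error probability tending to zero as $n\to\infty$.
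\end{definition}

A \emph{rate allocation policy} is the special case in which a vector $\bs r(t)\in P(f_t)$ is chosen causally, and fresh bits are sent and decoded at these rates within slot $t$. Its rate vector is $\sum_{t\le T}\bs r(t)$.

\begin{definition}[Fair Vector]
The \emph{fair vector} $\bs x(f)$ of a rank function $f$ is the vector $\bs x\in P(f)$ such that $x(L)=f(L)$ for every level set $L=\{i:x_i<s\}$.
\end{definition}

Fujishige \cite{Fuj} proved that this vector exists, is unique, and is the lexicographically max-min fair point of $P(f)$. We need the following standard properties.

\begin{lemma}\label{lem:fair}
Let $f$ and $g$ be rank functions, $\bs x=\bs x(f)$, $s\ge0$ and $L=\{i:x_i<s\}$.
\begin{itemize}
\item[(a)] If $J\cap L=\emptyset$, then $f(J|L)\ge s|J|$.
\item[(b)] $f(\{i\})/M\le x_i\le f(\{i\})$ for all $i$.
\item[(c)] If $c>0$ and $g(\{i\}|A)\ge c\,f(\{i\}|A)$ for all $A$ and $i\notin A$, then $\bs x(g)\ge c\,\bs x(f)$. In particular, $\bs x(f+f')\ge\bs x(f)$ for every rank function $f'$.
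\item[(d)] $\sum_i\min\{x_i,s\}=\min_S\{f(S)+s(M-|S|)\}$, and $S=L$ attains the minimum.
\item[(e)] $\bs x$ maximizes every nondecreasing symmetric concave function over $P(f)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

\begin{definition}[Competitive Ratio]
A code is \emph{$\rho$-fair} if it achieves $\bs x(F_T)/\rho$ for every $T$ and every fading sequence. It is \emph{$\rho$-competitive} for a utility $u$ if, for every $T$ and every fading sequence, it achieves some $\bs R$ with
\begin{equation}\label{eq:comp}
u(\rho\bs R)\ge\max_{\bs y\in P(F_T)}u(\bs y).
\end{equation}
\end{definition}

By Lemma \ref{lem:fair}(e), a $\rho$-fair code is $\rho$-competitive for all nondecreasing symmetric concave utilities. We prove achievability in the stronger sense of $\rho$-fairness. We prove the converses for individual $\alpha$-fair utilities, which up to an increasing transformation are
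\[
u_\alpha(\bs R)=\Big(\frac1M\sum_iR_i^{1-\alpha}\Big)^{\frac1{1-\alpha}},\qquad
u_1(\bs R)=\prod_iR_i^{1/M},\qquad u_\infty(\bs R)=\min_iR_i.
\]
For $\alpha<1$, water-filling is already $1/(1-\alpha)$-competitive \cite{BDK}. The range of interest is therefore $1\le\alpha\le\infty$, from proportional to max-min fairness.

\section{Slot-by-Slot Rate Allocation under Arbitrary Fading}

This section transfers the lower bounds of \cite{BGGJ,BDK} to the Gaussian channel. It also introduces the two families of fading sequences used in Section V. In both families, a user is either \emph{on}, with SNR $\gamma$, or has SNR zero.

In a \emph{two-phase sequence}, all users are on for $T$ slots. A nonempty set $S$ then fades, and the other users stay on for $T'$ more slots. A \emph{nested sequence} is given by an ordered partition $S_1,S_2,\dots$ of $\M$ and an integer $q\ge2$. Its $r$-th phase lasts $q^r$ slots, during which exactly the users in $A_r=S_r\cup S_{r+1}\cup\cdots$ are on.

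\begin{lemma}\label{lem:test}
Let $\bs R$ satisfy (\ref{eq:comp}) for $u=u_\alpha$.
\begin{itemize}
\item[(a)] If $1<\alpha\le\infty$ and the sequence is two-phase, then $\rho R(S)\ge(1-\delta)TC(|S|\gamma)$. Here $\delta$ does not depend on $\bs R$ and tends to zero as $T'\to\infty$.
\item[(b)] If $\alpha=1$ and the sequence is nested, then $\rho^M\ge\prod_r\big(q^rC(\gamma)/R(S_r)\big)^{|S_r|}$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
For (a), let $k=|S|$ and $c=(M/k)^{1/(\alpha-1)}$. Dropping the terms outside $S$ and using the power mean inequality gives $u_\alpha(\bs R)\le cR(S)/k$. Now divide the first phase equally within $S$, and the second equally among the other users. The utility of this allocation tends to $cTC(k\gamma)/k$ as $T'\to\infty$.

For (b), dividing phase $r$ within $S_r$ gives each of its users at least $q^rC(\gamma)/|S_r|$. On the other hand, $\prod_{i\in S_r}R_i\le(R(S_r)/|S_r|)^{|S_r|}$.
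\end{IEEEproof}

For symmetric utilities, the greedy policy of \cite{PEOM} may be taken to be $\bs r(t)=\bs x(f_t)$.

\begin{theorem}\label{thm:policy}
The greedy policy is $M$-fair. A rate allocation policy that is $\rho$-competitive for $u_\alpha$ has $\rho\ge M$ if $\alpha>1$, and $\rho\ge(M!)^{1/M}\ge M/e$ if $\alpha=1$.
\end{theorem}
\begin{IEEEproof}
By Lemma \ref{lem:fair}(b), the greedy policy gives user $i$ at least $F_T(\{i\})/M\ge x_i(F_T)/M$.

For $\alpha>1$, let $S$ consist of the least served user after the first phase of a two-phase sequence. Then $R(S)\le TC(M\gamma)/M$, so Lemma \ref{lem:test}(a) gives $\rho\ge MC(\gamma)/C(M\gamma)$. Let $\gamma\to\infty$.

For $\alpha=1$, let $S_r$ consist of the least served user of $A_r$ after phase $r$. Then $R(S_r)\le q^{r+1}C(M\gamma)/((q-1)|A_r|)$. Apply Lemma \ref{lem:test}(b) and let $q,\gamma\to\infty$.
\end{IEEEproof}

Thus neither queue lengths nor any other form of memory improves the order of the greedy policy's guarantee. An improvement has to come from coding across slots.

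\section{Coded Rate Allocation under Arbitrary Fading}

Suppose that each user has a message of size slightly below $\theta s$, and that all users keep sending codewords for these messages in a fraction $\theta$ of every slot. By Lemma \ref{lem:fair}(a), the receiver can decode all users whose fair rate is at least $s$, treating the others as noise. We run one such \emph{layer} for each $s$ in a geometric progression. There are infinitely many layers, so the task is to decide which of them each part of the channel should serve.

Throughout this section, $m\ge2$ is an integer and
\begin{equation}\label{eq:par}
\eps=\frac1m,\qquad \Gamma=(24Mm)^2,\qquad \kappa=3m^2\ln\Gamma,\qquad \Lambda=\kappa Mm .
\end{equation}

\subsection{Decomposition of a Slot}

\begin{definition}
User $i$ is \emph{active} in a rank function $g$ if $g(\{i\})>0$. The function is \emph{balanced} if $g(\{i\})\ge g(\M)/\kappa$ for every active user.
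\end{definition}

We split a slot with SNRs $\gamma_1,\dots,\gamma_M$ into balanced parts. Weak users concentrate their power in short bursts, and strong users are split into separate signal levels.

\begin{definition}[Modes and Bands]\label{def:bands}
Let $\xi_i$ be Bernoulli with mean $\min\{1,\gamma_i/\eps\}$ and let $\tau$ be uniform on $\{0,\dots,m-1\}$, all independent. A \emph{mode} $\omega$ is a value of $(\bs\xi,\tau)$, and $p_\omega$ is its probability. In a given mode, put
\[
\tilde\gamma_i=\xi_i\max\{\gamma_i,\eps\},\qquad Q_b=\Gamma^{\tau+(b-1)m},\qquad \Delta_b=\sqrt{\Gamma Q_b/2}\qquad(b\ge1).
\]
The SNRs of user $i$ in \emph{band} $0$ and in band $b\ge1$ are
\[
\nu_{i,0}=\min\{\tilde\gamma_i,Q_1\},\qquad
\nu_{i,b}=\Big\lfloor\frac{\min\{\tilde\gamma_i,Q_{b+1}\}}{\Gamma Q_b}\Big\rfloor .
\]
In one channel use, user $i$ sends
\begin{equation}\label{eq:input}
X_i=X_{i,0}+\sum_{b\ge1}\Delta_bX_{i,b}.
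\end{equation}
Here $X_{i,0}\sim N(0,\nu_{i,0})$, each $X_{i,b}$ with $b\ge1$ is a sum of $\nu_{i,b}$ independent fair signs, and all these variables are independent. With $\nu_b(S)=\sum_{i\in S}\nu_{i,b}$, the \emph{subchannel} $(\omega,b)$ has rank function $g_{\omega,b}(S)=p_\omega C(\nu_b(S))$.
\end{definition}

Only finitely many of these rank functions are nonzero.

\begin{lemma}\label{lem:dec}
The construction has the following properties.
\begin{itemize}
\item[(a)] The power of $X_i$, averaged over the modes, is at most $\gamma_i$.
\item[(b)] Every $g_{\omega,b}$ is balanced.
\item[(c)] If $f(S)=C(\gamma(S))$, then $\sum_{\omega,b}g_{\omega,b}(\{i\}|A)\ge(1-\eps)^2f(\{i\}|A)$ whenever $i\notin A$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
(a) The power that a user puts in the bands below $b\ge1$ is at most
\begin{equation}\label{eq:below}
Q_1+\tfrac12(Q_2+\dots+Q_b)\le2Q_b.
\end{equation}
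Suppose that $b\ge1$ is the highest band with $\nu_{i,b}>0$. Then $\tilde\gamma_i\ge\Gamma Q_b$, and the total power is at most $2Q_b+\tilde\gamma_i/2\le\tilde\gamma_i$. If there is no such band, the power is $\nu_{i,0}\le\tilde\gamma_i$. Finally, $\E\tilde\gamma_i=\gamma_i$.

(b) Every nonzero $\nu_{i,b}$ lies in $[\eps,\Gamma^m]$. Since $C(\eps)\ge\eps/4$, we have $C(M\Gamma^m)/C(\eps)\le2m(m+1)\ln\Gamma\le\kappa$.

(c) Fix a mode and put $y=\tilde\gamma(A)$. In band $0$,
\[
C\Big(\frac{\nu_{i,0}}{1+\nu_0(A)}\Big)\ge\frac12\int_0^{\min\{\tilde\gamma_i,Q_1\}}\frac{dz}{1+y+z}.
\]
For $b\ge1$ with $\tilde\gamma_i\ge\Gamma Q_b$, let $z_b=\min\{\tilde\gamma_i,Q_{b+1}\}$. Then $\nu_{i,b}\ge z_b/(\Gamma Q_b)-1$ and $\nu_b(A)\le y/(\Gamma Q_b)$. Therefore
\[
C\Big(\frac{\nu_{i,b}}{1+\nu_b(A)}\Big)\ge\frac12\ln\frac{z_b+y}{\Gamma Q_b+y}\ge\frac12\int_{\Gamma Q_b}^{z_b}\frac{dz}{1+y+z}.
\]
These ranges of integration cover $[0,\tilde\gamma_i]$ except for the intervals $[Q_b,\Gamma Q_b)$. Each $z$ lies in such an interval for at most one value of $\tau$. Summing over $b$ and averaging over $\tau$ thus gives at least $(1-\eps)C(\tilde\gamma_i/(1+y))$.

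This expression is convex in $y$. Moreover, $y$ is independent of $\tilde\gamma_i$ and has mean $\gamma(A)$. By Jensen's inequality, its average over $\bs\xi$ is at least $(1-\eps)\E\,C(\tilde\gamma_i/(1+\gamma(A)))$. If $\gamma_i\ge\eps$, the last expectation equals $f(\{i\}|A)$. Otherwise, the bounds $(1-z)z/2\le C(z)\le z/2$ show that it is
\[
\frac{\gamma_i}{\eps}\,C\Big(\frac{\eps}{1+\gamma(A)}\Big)\ge\frac{(1-\eps)\gamma_i}{2(1+\gamma(A))}\ge(1-\eps)f(\{i\}|A).
\]
\end{IEEEproof}

The next lemma shows that each band delivers nearly its nominal capacity, even if nothing is decoded in the other bands.

\begin{lemma}\label{lem:mi}
Fix a mode and a band $b\ge0$. Let $Y=\sum_iX_i+Z$ with the inputs (\ref{eq:input}). For every partition $\M=J\cup L\cup K$,
\[
I(X_{J,b};Y\mid X_{K,b})\ge(1-\eps)\,C\Big(\frac{\nu_b(J)}{1+\nu_b(L)}\Big),
\]
where $X_{J,b}=(X_{i,b})_{i\in J}$.
\end{lemma}
\begin{IEEEproof}
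See Appendix B.
\end{IEEEproof}

\subsection{Layer Allocation Policy}

List the nonzero subchannels slot by slot, in a fixed order within each slot, and call their rank functions $g_1,g_2,\dots$. Put $G_e=g_1+\dots+g_e$ and $\bs x^e=\bs x(G_e)$, with $G_0=0$. By Lemma \ref{lem:fair}(c), $\bs x^e$ is nondecreasing in $e$.

\begin{definition}[Layer Allocation]\label{def:layer}
The \emph{level} of subchannel $e$ is
\[
\mu_e=\min\{x_i^e: i\text{ is active in }g_e\},
\]
which is positive by Lemma \ref{lem:fair}(b). For $s>0$, let
\[
w_e(s)=\begin{cases}\min\{1,s/\mu_e\},& s\le\Lambda\mu_e,\\ 0,&s>\Lambda\mu_e.\end{cases}
\]
Layer $j\in\mathbb Z$ has threshold $s_j=(1+\eps)^j$. Its share of subchannel $e$ is
\[
\theta_{e,j}=w_e(s_j)/D,\qquad D=(m+1)(2+\ln\Lambda).
\]
\end{definition}

The shares depend only on past and present SNRs. They are also feasible. The layers with $s_j\le\mu_e$ have total weight at most $\sum_{k\ge0}(1+\eps)^{-k}=m+1$. Since $\ln(1+\eps)\ge1/(m+1)$, at most $1+(m+1)\ln\Lambda$ layers satisfy $\mu_e<s_j\le\Lambda\mu_e$. Hence $\sum_j\theta_{e,j}\le1$.

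The following lemma says that the weights nearly preserve the inequality of Lemma \ref{lem:fair}(a), at all thresholds and all times.

\begin{lemma}\label{lem:layer}
Let $N\ge1$, $s>0$ and $L=\{i:x_i^N<s\}$. For every $J\subseteq\M\setminus L$,
\[
\sum_{e\le N}w_e(s)\,g_e(J|L)\ge(1-\eps)s|J|.
\]
\end{lemma}
\begin{IEEEproof}
We first ignore the cutoff in $w_e$. Let $\tilde G=\sum_{e\le N}\min\{1,s/\mu_e\}\,g_e$. We show by induction on $|J|$ that
\begin{equation}\label{eq:nocut}
\tilde G(J|L)\ge s|J|.
\end{equation}
Consider the subchannels $e\le N$ with $g_e(J|L)>0$. If none has level above $s$, then $\tilde G(J|L)=G_N(J|L)$, and Lemma \ref{lem:fair}(a) gives (\ref{eq:nocut}). This includes the case $J=\emptyset$.

Otherwise, choose among them a subchannel $e$ with the largest level $\mu>s$. Put
\[
L'=\{i:x_i^e<\mu\},\qquad J'=J\setminus L',\qquad J''=J\cap L'.
\]
Since $\bs x^e\le\bs x^N$, we have $L\cup J''\subseteq L'$. The set $J$ contains a user active in $g_e$, and no such user is in $L'$. Thus $J'\ne\emptyset$. Any subchannel $d\le N$ with $g_d(J'|L\cup J'')>0$ also has $g_d(J|L)>0$, and so $\mu_d\le\mu$. Therefore
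\[
\tilde G(J'|L\cup J'')\ge\frac s\mu\,G_e(J'|L\cup J'')\ge\frac s\mu\,G_e(J'|L')\ge s|J'|,
\]
where the last two steps use submodularity and Lemma \ref{lem:fair}(a). Adding the induction hypothesis $\tilde G(J''|L)\ge s|J''|$ proves (\ref{eq:nocut}).

The cutoff removes the subchannels with $\mu_e<\sigma$, where $\sigma=s/\Lambda$. To bound their total capacity, let
\[
\Phi_e=\sum_i\min\{x^e_i,\sigma\},\qquad L_e=\{i:x_i^e<\sigma\}.
\]
Lemma \ref{lem:fair}(d), applied to $G_e$ and to $G_{e-1}$, gives
\[
\Phi_e=g_e(L_e)+G_{e-1}(L_e)+\sigma(M-|L_e|)\ge g_e(L_e)+\Phi_{e-1}.
\]
If $\mu_e<\sigma$, then $L_e$ contains an active user, and balance gives $g_e(L_e)\ge g_e(\M)/\kappa$. Hence
\[
\sum_{e\le N:\ \mu_e<\sigma}g_e(\M)\le\kappa\Phi_N\le\kappa M\sigma=\eps s.
\]
Subtracting this from (\ref{eq:nocut}) proves the claim for nonempty $J$. The claim is trivial for $J=\emptyset$.
\end{IEEEproof}

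\subsection{The Layered Code}

\begin{definition}[Layered Code]
Let $\ell_j=(1-\eps)^3s_j/D$. User $i$ cuts $W_i$ into consecutive blocks $W_{i,j}$ of $\lfloor n\ell_j/\ln2\rfloor$ bits, in increasing order of $j$. The blocks are empty for all sufficiently negative $j$.

In each slot, mode $\omega$ receives $\lfloor np_\omega\rfloor$ channel uses, and any remaining uses are idle. For a subchannel $e=(\omega,b)$, band $b$ of the $k$-th use of this mode is assigned to layer $j$ if
\[
\sum_{l<j}\theta_{e,l}<\frac{k}{np_\omega}\le\sum_{l\le j}\theta_{e,l}.
\]
For each such position, each user $i$ and each possible value of $W_{i,j}$, the common randomness supplies an independent symbol distributed as $X_{i,b}$. User $i$ selects the symbol indexed by its actual block. Unassigned positions carry independent dummy symbols with the same distributions. The bands are superimposed as in (\ref{eq:input}).
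\end{definition}

This code is causal, and it meets the power constraint by Lemma \ref{lem:dec}(a). We can now state the main result.

\begin{theorem}\label{thm:main}
For every $m\ge2$, the layered code is $\rho$-fair with
\begin{equation}\label{eq:rho}
\rho=\Big(1-\frac1m\Big)^{-6}\Big(2+\ln\big(6Mm^3\ln(24Mm)\big)\Big).
\end{equation}
For $m=1+\lceil\ln M\rceil$, this value is $\rho_M=\ln M+4\ln\ln M+O(1)$.
\end{theorem}
\begin{IEEEproof}
Fix a fading sequence of length $T$, and let $N$ be the number of its nonzero subchannels. We may assume $N\ge1$. Lemmas \ref{lem:dec}(c) and \ref{lem:fair}(c) give
\begin{equation}\label{eq:xN}
\bs x^N\ge(1-\eps)^2\bs x(F_T).
\end{equation}

Fix a layer $j$ and let $L=\{i:x_i^N<s_j\}$. The receiver decodes the blocks $W_{i,j}$ with $i\notin L$, and treats every other symbol as noise. Averaged over the common randomness, those other symbols are independent and have the distributions in Definition \ref{def:bands}. The users outside $L$ therefore see a memoryless multiple access channel with independent random codebooks.

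The uses of this channel fall into finitely many types. A type $c$ consists of a slot, a mode and the set of bands assigned to layer $j$. It occurs $n\lambda_c+O(1)$ times, for some constant $\lambda_c$. Let $V_i$ denote the layer-$j$ symbols of user $i$ in one use. By the random coding theorem for the multiple access channel with time sharing \cite[Ch.~4]{EK}, the error probability tends to zero if
\begin{equation}\label{eq:mac}
|J|\,\ell_j<\sum_c\lambda_c\,I_c(V_J;Y\mid V_K)
\end{equation}
for every nonempty $J\subseteq\M\setminus L$, where $K=\M\setminus(J\cup L)$.

Expand $I_c(V_J;Y|V_K)$ over the bands by the chain rule. Symbols in different bands are independent, so conditioning on them cannot decrease the term for a given band. Thus $I_c(V_J;Y|V_K)$ is at least the sum of $I(X_{J,b};Y|X_{K,b})$ over the bands assigned to layer $j$. By Lemmas \ref{lem:mi} and \ref{lem:layer}, the right side of (\ref{eq:mac}) is at least
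\[
(1-\eps)\sum_{e\le N}\theta_{e,j}\,g_e(J|L)\ge\frac{(1-\eps)^2s_j|J|}{D}>|J|\,\ell_j.
\]
So $W_{i,j}$ is decoded whenever $s_j\le x_i^N$.

Suppose that $x_i^N>0$. The largest such threshold exceeds $x_i^N/(1+\eps)$, so these thresholds sum to more than $mx_i^N$. Using (\ref{eq:xN}) and $m/(m+1)\ge1-\eps$, we obtain
\[
\sum_{j:\ s_j\le x_i^N}\ell_j>\frac{(1-\eps)^3\,m\,x_i^N}{(m+1)(2+\ln\Lambda)}\ge\frac{(1-\eps)^6\,x_i(F_T)}{2+\ln\Lambda}=\frac{x_i(F_T)}{\rho}.
\]
The first inequality is strict, so finitely many layers already supply the rate $x_i(F_T)/\rho$. A union bound over these layers proves that the code is $\rho$-fair.

For $m=1+\lceil\ln M\rceil$, the second factor in (\ref{eq:rho}) is $\ln M+4\ln\ln M+O(1)$, and the first is $1+O(1/\ln M)$.
\end{IEEEproof}

The guarantee applies to each user separately, however different the fair rates are. It holds for each fading sequence, so it also holds on every sample path of any fading process, ergodic or not.

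\section{Limits of Coded Rate Allocation}

In this section, the encoders may also observe all past channel outputs. The benchmark remains $P(F_T)$. The idea is that any set of users may fade next, so the received signal must be useful to sets of every size at once.

Fix a code, a value of $n$, and a fading sequence of length $T$ with all SNRs at most $\gamma$. Let $Y^T$ be the output, and fix a set $A\subseteq\M$. For $i\in S\subseteq A$, define
\[
I_i(S)=\frac1n\,I(W_i;Y^T\mid W_{\M\setminus S},U).
\]
Let $a_k$ be the average of $I_i(S)$ over all such pairs $(i,S)$ with $|S|=k$. By causality, these quantities do not depend on how the sequence continues.

\begin{lemma}\label{lem:chain}
The following statements hold.
\begin{itemize}
\item[(a)] $a_1\ge\dots\ge a_{|A|}$ and $\sum_ka_k\le TC(M^2\gamma)$. Without feedback, $\sum_ka_k\le TC(M\gamma)$.
\item[(b)] Suppose that the sequence continues with zero SNR for all users in $S$. If the bits $B_i$ of a user $i\in S$ are eventually decoded with error probability $p$, then $(1-p)|B_i|\ln2\le nI_i(S)+\ln2$.
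\end{itemize}
\end{lemma}
\begin{IEEEproof}
(a) The messages are independent, so $I_i(S)$ cannot decrease when another user is removed from $S$. This gives the monotonicity. For any ordering $\pi$ of $A$, the chain rule gives
\[
\sum_{k}I_{\pi(k)}\big(\{\pi(1),\dots,\pi(k)\}\big)=\frac1n\,I(W_A;Y^T\mid W_{\M\setminus A},U).
\]
The average of the left side over all orderings is $\sum_ka_k$. The sum of the inputs has average power at most $M^2\gamma$, so the right side is at most $TC(M^2\gamma)$. Without feedback, the inputs are independent given $U$, and the average conditional variance of their sum is at most $M\gamma$.

(b) All later outputs are functions of $(Y^T,W_{\M\setminus S},U)$ and fresh noise. Given these variables, they carry no information about $W_i$. Since $W_i$ is independent of $(W_{\M\setminus S},U)$, the claim follows from Fano's inequality.
\end{IEEEproof}

\begin{theorem}\label{thm:conv}
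Let a code, with or without feedback, be $\rho$-competitive for $u_\alpha$.
\begin{itemize}
\item[(a)] If $1<\alpha\le\infty$, then $\rho\ge\Hn_M$.
\item[(b)] If $\alpha=1$, then $\rho\ge(\Hn_1\Hn_2\cdots\Hn_M)^{1/M}=\ln M-O(1)$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
(a) Let all users be on for $T$ slots, and take $A=\M$. For each $S$, continue with the two-phase sequence in which $S$ fades. Lemmas \ref{lem:test}(a) and \ref{lem:chain}(b), with $T'\to\infty$, give $\liminf_n\sum_{i\in S}I_i(S)\ge TC(|S|\gamma)/\rho$. Averaging over the sets of size $k$ yields
\begin{equation}\label{eq:ak}
\liminf_{n\to\infty}a_k\ge\frac{TC(k\gamma)}{k\rho}.
\end{equation}
By Lemma \ref{lem:chain}(a),
\begin{equation}\label{eq:snr}
\rho\ge\sum_{k=1}^M\frac{C(k\gamma)}{k\,C(M^2\gamma)}.
\end{equation}
The right side tends to $\Hn_M$ as $\gamma\to\infty$.

(b) For each $n$, we build a nested sequence phase by phase, starting from $A_1=\M$. After phase $r$, apply Lemma \ref{lem:chain}(a) with $A=A_r$. It gives $\sum_ka_k\le c_r$, where $c_r=q^{r+1}C(M^2\gamma)/(q-1)$. Hence $ka_k\le c_r/\Hn_{|A_r|}$ for some $k$. So there is a nonempty $S_r\subseteq A_r$ with
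\[
\sum_{i\in S_r}I_i(S_r)\le c_r/\Hn_{|A_r|}.
\]
Let $A_{r+1}=A_r\setminus S_r$, and continue until no user remains.

There are finitely many ordered partitions, so one of them arises for infinitely many $n$. On the corresponding sequence, Lemma \ref{lem:chain}(b) shows that every achieved vector satisfies $R(S_r)\le c_r/\Hn_{|A_r|}$. By Lemma \ref{lem:test}(b),
\[
\rho\ge\frac{(q-1)C(\gamma)}{q\,C(M^2\gamma)}\Big(\prod_r\Hn_{|A_r|}^{|S_r|}\Big)^{1/M}
\ge\frac{(q-1)C(\gamma)}{q\,C(M^2\gamma)}\Big(\prod_{K=1}^M\Hn_K\Big)^{1/M}.
\]
Let $q,\gamma\to\infty$.

It remains to estimate the product. For $K\ge\sqrt M$, we have $\Hn_M-\Hn_K\le\ln(M/K)\le\Hn_M/2$, and hence $\ln(\Hn_M/\Hn_K)\le2\ln(M/K)/\Hn_M$. Since $\sum_K\ln(M/K)\le M$,
\[
\frac1M\sum_{K=1}^M\ln\frac{\Hn_M}{\Hn_K}\le\frac2{\Hn_M}+\frac{\ln\Hn_M}{\sqrt M}=O\Big(\frac1{\Hn_M}\Big).
\]
The geometric mean is therefore $\Hn_M-O(1)$.
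\end{IEEEproof}

Theorems \ref{thm:main} and \ref{thm:conv} show that the optimal competitive ratio is $(1+o(1))\ln M$ for every $\alpha\in[1,\infty]$. One code attains it for all of these utilities, and feedback does not change the leading term.

The layered code may lose a logarithmic factor even when the channel turns out to be constant. The next result determines the cost of limiting that loss.

\begin{definition}
A code is \emph{$\beta$-efficient} if, for every $\gamma>0$, it achieves $(\beta-o(1))TC(M\gamma)/M$ for each user as $T\to\infty$ when all SNRs are constantly equal to $\gamma$.
\end{definition}

\begin{theorem}\label{thm:trade}
Let $0\le\beta\le1$ and $1<\alpha\le\infty$.
\begin{itemize}
\item[(a)] For $\beta<1$ and any rate allocation policy, there is a $\rho_M/(1-\beta)$-fair code that also achieves $\beta$ times the policy's rate vector on every fading sequence.
\item[(b)] A $\beta$-efficient code that is $\rho$-competitive for $u_\alpha$ satisfies
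\[
\rho\ge\frac{\Hn_K}{1-\beta+\beta K/M},\qquad K=1,\dots,M.
\]
\end{itemize}
Consequently, the optimal ratio among $\beta$-efficient codes is $(1+o(1))\ln M/(1-\beta)$ for fixed $\beta<1$, and exactly $M$ for $\beta=1$.
\end{theorem}
\begin{IEEEproof}
For (a), run the policy in a fraction $\beta$ of every slot and the layered code in the rest, on disjoint sets of message bits.

For (b), use the setting of (\ref{eq:ak}). Efficiency and Lemma \ref{lem:chain}(b) with $S=\M$ give $\liminf_na_M\ge(\beta-o(1))TC(M\gamma)/M$. In Lemma \ref{lem:chain}(a), bound $a_k$ from below by (\ref{eq:ak}) for $k\le K$, and by $a_M$ for $k>K$. Letting $T\to\infty$ and then $\gamma\to\infty$ gives $\Hn_K/\rho+\beta(M-K)/M\le1$.

For fixed $\beta<1$, use the greedy policy in (a) and $K=\lceil M/\ln M\rceil$ in (b). For $\beta=1$, take $K=1$, and note that the greedy policy is $1$-efficient and $M$-fair.
\end{IEEEproof}

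\section{Extensions and Discussion}

\emph{Finite SNR and slow fading.} The gap between policies and codes does not depend on high SNR. Suppose that all SNRs are at most a fixed $\gamma>0$. The proof of Theorem \ref{thm:policy} bounds the max-min ratio of every policy below by $MC(\gamma)/C(M\gamma)$, which has order $M/\ln M$. For codes without feedback, (\ref{eq:snr}) holds with $C(M\gamma)$ in the denominator and gives $\rho\ge(\frac12-o(1))\ln M$. The lower bounds also persist if the gains change by a bounded amount per slot, as in \cite{PEOM}. Each fade then needs a bounded number of transition slots, whose capacity is negligible when the phases are long.

\emph{Weighted fairness.} Let the users have positive integer weights $v_i$. Replace user $i$ by $v_i$ virtual users with SNRs $\gamma_i(t)/v_i$, and let it send the sum of their signals. These signals are independent and have zero mean, so the power constraint holds. By concavity of $C$, dividing any vector of $P(F_T)$ equally among the virtual users gives a feasible vector. The fair vector of the virtual system therefore adds up to the weighted max-min fair vector of the original one. Theorem \ref{thm:main} then applies with $\sum_iv_i$ in place of $M$.

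\emph{General concave utilities.} Some restriction on the utility is necessary. Let $M=2K$ and $u(\bs R)=\sum_{j=1}^K\min\{R_{2j-1},R_{2j}\}$. Turn on the set $A$ of odd users for $T$ slots. By Lemma \ref{lem:chain}(a), some user $2j-1$ has $I_{2j-1}(A)\le TC(M^2\gamma)/K$ for infinitely many $n$. Then turn on user $2j$ alone for $T$ slots. The optimal utility is $TC(\gamma)$, while by Lemma \ref{lem:chain}(b) the code obtains at most $TC(M^2\gamma)/K$. Letting $\gamma\to\infty$ shows that every code has ratio at least $M/2$ for this utility.

\emph{Constants and complexity.} For $M=1000$ and $m=30$, formula (\ref{eq:rho}) gives $\rho<29$. For max-min fairness, the lower bound is about $7.49$ for codes and $1000$ for policies. We have not optimized the constants. The construction uses exponentially many modes and joint decoding of random codebooks, and we make no claim of computational efficiency.

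\section{Conclusion}

We determined, to first order in the number of users, the price of not knowing the future fading in a Gaussian multiple access channel with fixed powers. For every fairness criterion from proportional to max-min, the optimal competitive ratio is $(1+o(1))\ln M$, while slot-by-slot allocation has ratio of order $M$. Restricting each slot to its instantaneous capacity region costs nothing under ergodic fading in the long run, but it is exponentially suboptimal under arbitrary fading.

An additive gap of order $\ln\ln M$ remains between our bounds. It is open whether the optimal max-min ratio is exactly $\Hn_M$, and whether a logarithmic ratio can be attained with polynomial-time encoding and decoding.

\appendices
\section{Proof of Lemma \ref{lem:fair}}

(a) We have $f(J\cup L)\ge x(J)+x(L)\ge s|J|+f(L)$.

(b) The set $S=\{k:x_k\le x_i\}$ is a level set. Hence $f(\{i\})\le f(S)=x(S)\le Mx_i$. The upper bound holds because $\bs x\in P(f)$.

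(c) Let $\bs y=\bs x(g)$ and fix $i$. Put $S=\{k:y_k\le y_i\}$, $L'=\{k:x_k<x_i\}$ and $J=S\setminus L'$. Then $i\in J$, and
\[
y_i|J|\ge y(S)-y(S\cap L')\ge g(J|S\cap L')\ge c\,f(J|S\cap L')\ge c\,f(J|L')\ge c\,x_i|J|.
\]
The second step uses $y(S)=g(S)$ and $\bs y\in P(g)$. The third applies the hypothesis to the elements of $J$ one at a time. The last two use submodularity and (a).

(d) For every $\bs y\in P(f)$ and every $S$,
\[
\sum_i\min\{y_i,s\}\le y(S)+s(M-|S|)\le f(S)+s(M-|S|).
\]
Equality holds for $\bs y=\bs x$ and $S=L$.

(e) The last display shows that $\sum_i\min\{y_i,s\}\le\sum_i\min\{x_i,s\}$ for all $s$ and all $\bs y\in P(f)$. Equivalently, for every $k$, the $k$ smallest entries of $\bs x$ sum to at least as much as those of $\bs y$. This weak majorization implies $u(\bs x)\ge u(\bs y)$ for every nondecreasing symmetric concave $u$ \cite[Ch.~3]{MOA}. \hfill$\blacksquare$

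\section{Proof of Lemma \ref{lem:mi}}

Write $c=C(\nu_b(J)/(1+\nu_b(L)))$. We may assume $c>0$. Every nonzero band SNR lies in $[\eps,\Gamma^m]$, and $C(z)\ge z/4$ for $0\le z\le1$. Therefore
\begin{equation}\label{eq:cmin}
c\ge\frac{\eps}{8M\Gamma^m}.
\end{equation}

Define the ideal outputs $Y_0=Z+\sum_iX_{i,0}$ and $Y_b=\sum_iX_{i,b}$ for $b\ge1$. We first show that
\begin{equation}\label{eq:ideal}
I(X_{J,b};Y_b\mid X_{K,b})\ge c.
\end{equation}
For $b=0$, this is the Gaussian formula, with equality. For $b\ge1$, let $\Sigma_k$ be a sum of $k$ independent fair signs. The difference $H(\Sigma_k)-H(\Sigma_{k-1})$ is the mutual information between $\Sigma_k$ and one of its signs. Given $\Sigma_k$, that sign has mean $\Sigma_k/k$. Pinsker's inequality therefore gives
\[
H(\Sigma_k)-H(\Sigma_{k-1})\ge\frac{\E\,\Sigma_k^2}{2k^2}=\frac1{2k}.
\]
The left side of (\ref{eq:ideal}) equals $H(\Sigma_{\nu_b(J\cup L)})-H(\Sigma_{\nu_b(L)})$. It is thus at least
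\[
\sum_{k=\nu_b(L)+1}^{\nu_b(J\cup L)}\frac1{2k}\ge\frac12\ln\frac{1+\nu_b(J\cup L)}{1+\nu_b(L)}=c.
\]

Next we show that $Y$ nearly determines $Y_b$. For $d\ge1$, let
\[
Z_d=Y_0+\sum_{1\le l<d}\Delta_lY_l,
\]
and let $k_d=\lfloor Z_d/\Delta_d+1/2\rfloor$. The ratio $\Delta_{d+1}/\Delta_d=(24Mm)^m$ is an integer, so $Y-Z_d\in\Delta_d\mathbb Z$. Hence $(Y,k_d)$ determines $Z_d$. Consequently, $(Y,k_1)$ determines $Y_0$. For $b\ge1$, the triple $(Y,k_b,k_{b+1})$ determines $Y_b=(Z_{b+1}-Z_b)/\Delta_b$. Together with (\ref{eq:ideal}), this gives
\begin{equation}\label{eq:loss}
I(X_{J,b};Y\mid X_{K,b})\ge c-2\sup_dH(k_d).
\end{equation}

The variable $Z_d$ is a sum of independent centered Gaussians and scaled fair signs. By (\ref{eq:below}), its variance is at most $1+2MQ_d\le3MQ_d$. The sub-Gaussian tail bound gives, for every integer $r\ge1$,
\[
\Pr(|k_d|\ge r)\le\Pr(|Z_d|\ge r\Delta_d/2)\le2e^{-ar^2},\qquad a=\frac{\Gamma}{48M}=12Mm^2.
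\]
Thus $\E|k_d|\le3e^{-a}$. Comparing the law of $k_d$ with the distribution on $\mathbb Z$ proportional to $e^{-a|k|}$, we obtain
\[
H(k_d)\le a\,\E|k_d|+\ln\frac{1+e^{-a}}{1-e^{-a}}\le3(a+1)e^{-a}\le e^{-a/2},
\]
since $a\ge8$. Finally, $24Mm\le e^{2Mm}$ and $m\ge2$, so
\[
16Mm^2\,\Gamma^m\le\Gamma^{m+1}\le(24Mm)^{3m}\le e^{6Mm^2}=e^{a/2}.
\]
By (\ref{eq:cmin}), it follows that $2H(k_d)\le\eps^2/(8M\Gamma^m)\le\eps c$. Substituting this in (\ref{eq:loss}) completes the proof. \hfill$\blacksquare$

\end{document}
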